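\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cst}{\circledast}
\newcommand{\rhom}{R\mathcal Hom}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dSS}{\dot{SS}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sheaf quantization by descent]{Sheaf quantization of exact Lagrangians\\ by Floer-theoretic descent}
\author{Claude}
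\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a closed exact Lagrangian in $T^*N$. Viterbo's quantization theorem attaches to $L$ a unique complex of sheaves on $N\times\R$ whose singular support is the cone over $L$. It also identifies filtered Floer cohomology and its product with morphisms of these complexes and their composition. We give a short proof of the whole statement. Floer cohomology with graphs of differentials has the Mayer--Vietoris property, so sheafification does not change it. The comparison map is then the Yoneda functor, which is multiplicative by construction, and a constant holomorphic triangle shows that it is bijective. We use neither generating functions nor Floer equations parametrized by simplices.
\end{abstract}

\maketitle
\tableofcontents

\section{Notations and main statement}

Fix a field $k$ and a closed connected manifold $N$ of dimension $n\geq1$. Let $\pi:T^*N\to N$ be the projection and $X=N\times\R$, with coordinates $(q,t;\xi,\tau)$ on $T^*X$.

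A \emph{brane} is a closed connected embedded Lagrangian $L\subset T^*N$, with a primitive $f_L$ of $p\,dq|_L$, an integer grading and, unless $k=\Z/2$, a spin structure.\footnote{Gradings exist because the Maslov class of a closed exact Lagrangian in $T^*N$ vanishes \cite{Kr}. As in \cite{Vit}, we take this as given.} The set of branes is $\mathcal L$. We put
\begin{gather*}
\Lambda_L=\{(q,p,f_L(q,p))\mid (q,p)\in L\}\subset J^1N,\\
\widehat L=\{(q,f_L(q,p);-\tau p,\tau)\mid (q,p)\in L,\ \tau>0\}\subset T^*X.
\end{gather*}
For $f\in C^\infty(N)$, the graph of $df$ with primitive $f$ is a brane $\Gamma_f$, whose grading and spin structure are transported from the zero section. When $k\neq\Z/2$ this requires $N$ to be spin. We assume so until Section~\ref{sec:signs}, where we deduce it from the case $k=\Z/2$.

Branes are in \emph{general position} if they are pairwise transverse and no three of them meet. For transverse $K,L$, the Floer complex $FC^\bullet(K,L)$ is spanned by $K\cap L$. A point $x$ has \emph{action} $f_L(x)-f_K(x)$, and the differential increases the action. The generators of $FC^\bullet(\Gamma_f,\Gamma_g)$ are the critical points of $g-f$, graded by the Morse index. For a \emph{window} $I=[a,b[$, where $-\infty\leq a<b\leq+\infty$, we denote by $FC^\bullet(K,L;I)$ the subquotient spanned by the points with action in $I$, and by $FH^*(K,L;I)$ its cohomology.

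For sheaves we follow \cite{KS}. We write $\dSS$ for the singular support minus the zero section; the sign in $\widehat L$ is the one for which $\dSS(k_{\{t\geq f(q)\}})=\widehat{\Gamma_f}$. A complex with $\dSS(F)\subset\widehat L$ is \emph{simple} if its \emph{microstalks} $(R\Gamma_{\{\psi\geq\psi(z)\}}F)_z$ have one-dimensional cohomology whenever the graph of $d\psi$ meets $\widehat L$ transversally at $d\psi(z)$.

Let $\cst$ be convolution in the variable $t$, and $k_I=k_{N\times I}$. Tamarkin's category $\mathbf D(N)$ consists of the $F\in D^b(X)$ with $k_{[0,\infty[}\cst F\simeq F$ \cite{Ta}. It contains every $F$ which vanishes near $t=-\infty$ and has $SS(F)\subset\{\tau\geq0\}$. On $\mathbf D(N)$ the translation by $a$ is $T_a=k_{[a,\infty[}\cst(\cdot)$, and restriction gives morphisms $\theta_{a,b}:T_aF\to T_bF$ for $a\leq b$. The internal Hom is denoted $\rhom^\cst$, and $\check F=\rhom^\cst(F,k_{[0,\infty[})$. By $H^*(N\times[a,b[,\cdot)$ we mean the cohomology of the pair $(\{t<b\},\{t<a\})$. Thus, by adjunction,
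\begin{equation}\label{eq:adj}
H^*\big(N\times[a,b[,\rhom^\cst(F,G)\big)=\Ext^*(k_{[a,b[}\cst F,G)\qquad(a\in\R,\ b\leq+\infty).
\end{equation}

\begin{thm}[Main theorem of \cite{Vit}]\label{thm:main}
Every $L\in\mathcal L$ has a quantization $\F_L\in\mathbf D(N)$ with the following properties.
\begin{enumerate}
\item $\dSS(\F_L)=\widehat L$.
\item $\F_L$ is simple, hence pure. It is zero near $t=-\infty$ and is the constant sheaf $k$ near $t=+\infty$.
\item For transverse $L_0,L_1$ and $-\infty<a<b\leq+\infty$ there is an isomorphism
\[FH^*(L_0,L_1;[a,b[)\simeq H^*\big(N\times[a,b[,\rhom^\cst(\F_{L_0},\F_{L_1})\big).\]
\item Properties (1) and (2) determine $\F_L$ up to isomorphism.
\item We have $\rhom^\cst(\F_{L_0},\F_{L_1})\simeq\check\F_{L_0}\cst\F_{L_1}$. For $L_0,L_1,L_2$ in general position, the composition morphism
\[\rhom^\cst(\F_{L_1},\F_{L_2})\cst\rhom^\cst(\F_{L_0},\F_{L_1})\longrightarrow\rhom^\cst(\F_{L_0},\F_{L_2})\]
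induces, under (3), the pant product
\[FH^*(L_1,L_2;[\mu,\infty[)\otimes FH^*(L_0,L_1;[\lambda,\infty[)\longrightarrow FH^*(L_0,L_2;[\lambda+\mu,\infty[).\]
\end{enumerate}
\end{thm}

In (3) and (5) the branes are \emph{normalized}, meaning that the grading and spin structure are chosen as in Section~\ref{sec:signs}. Such a choice is always possible. It is also necessary, because the Floer groups depend on these data while (1) and (2) do not.

Properties (1), (2) and (4) were first proved by Guillermou \cite{Gu1,Gu2}, who glues microlocal germs of sheaves and does not use Floer theory. The behaviour at $+\infty$ is a form of the theorems of \cite{FSS,Na,Ab}. Viterbo \cite{Vit} builds a homotopy coherent presheaf from Floer equations parametrized by simplices. He computes its sheafification by localizing holomorphic strips and comparing with generating functions, and he treats the product separately, by symplectic reduction and gluing of triangles. Guillermou, Viterbo and Zhang \cite{GVZ} have upgraded that construction to a functor on the filtered Fukaya category, using a bimodule over the poset of functions. For other comparisons of Fukaya categories with sheaves see \cite{NZ,GPS2,KPS}.

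We keep from \cite{Vit} the idea of testing $L$ against the graphs $\Gamma_f$ and rectifying the result by a bar construction. The proof then rests on four observations.
\begin{itemize}
\item Floer complexes of graphs have no negative degrees, so the ordinary $A_\infty$ operations already provide coherent continuation maps. Formality for degree reasons is exploited similarly in \cite{GPS2}.
\item The resulting presheaf has the Mayer--Vietoris property, by the zero-energy argument that Varolgunes \cite{Va} introduced for relative symplectic cohomology. Its sections on $\{t<f\}$ therefore remain Floer groups after sheafification, and the singular support can be read off from its definition.
\item The Yoneda functor is injective on small windows, thanks to one constant triangle. A dimension count, due to Ike \cite{Ike}, makes it bijective.
\item Restriction to $+\infty$ is fully faithful, as Guillermou showed. So the endomorphism algebra of the stalk at $+\infty$ acts on a microstalk, which is a line, and the stalk has rank one.
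\end{itemize}
We use as known only the foundations of exact Floer theory, general results from \cite{KS}, the formalism above, and Wu's formula. The results of Guillermou and Ike that we need are reproved.

\subsection*{Outline of the paper}
Section~\ref{sec:floer} collects the Floer theory. Sections~\ref{sec:presheaf} and~\ref{sec:sheaf} construct $\F_L$ and compute its singular support. Section~\ref{sec:infty} deals with uniqueness and the rank at infinity. Sections~\ref{sec:compare} and~\ref{sec:product} prove (3) and (5). The proof over $\Z/2$ is then complete up to a shift of grading, and Section~\ref{sec:signs} adds what is needed for other fields.

\section{Floer theory and increasing homotopies}\label{sec:floer}

We use three standard facts; see \cite[\S\S8--12]{Sei}, \cite{Oh} and \cite[\S3.2]{GPS1}. For spin branes they hold over $\Z$.

\smallskip\noindent\textbf{(F1)} One can choose domain-dependent almost complex structures, depending only on the underlying submanifolds, so that counting polygons defines operations
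\[\mu^d:FC^\bullet(L_{d-1},L_d)\otimes\dots\otimes FC^\bullet(L_0,L_1)\longrightarrow FC^\bullet(L_0,L_d)\]
of degree $2-d$, for all $L_0,\dots,L_d$ in general position. There are no constant polygons, so no Hamiltonian perturbation is needed. The $\mu^d$ satisfy the $A_\infty$ relations, and the action of an output is at least the sum of the actions of the inputs. Filtered cohomology and its product do not depend on the choices.

\smallskip\noindent\textbf{(F2)} Call $f$ \emph{admissible} for $L$ if $\Gamma_f\pitchfork L$, and then write $H_L(f;I)=FH^*(\Gamma_f,L;I)$. For admissible $f\leq g$ there is a continuation map $\kappa_{f,g}:H_L(g;I)\to H_L(f;I)$. It counts strips with boundary on $L$ and on $\Gamma_{f_s}$, where $f_s$ is a monotone homotopy from $g$ to $f$. Such a strip has energy
\begin{equation}\label{eq:energy}
\text{(action of the output)}-\text{(action of the input)}-\int|\partial_sf_s|\,ds,
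\end{equation}
the integral being taken along the moving boundary. (A small perturbation achieves transversality. It does not affect the filtration, since there are finitely many actions.) These maps commute with changes of window and satisfy $\kappa_{f,g}\kappa_{g,h}=\kappa_{f,h}$. For a constant $c\geq0$, the map $\kappa_{f,f+c}$ is the tautological map $H_L(f;I+c)\to H_L(f;I)$.

\smallskip\noindent\textbf{(F3)} If $g-f$ is Morse, let $e_{f,g}\in FC^0(\Gamma_f,\Gamma_g)$ be a cocycle representing the unit of $FH^*(\Gamma_f,\Gamma_g)\simeq H^*(N)$. Products of units are units. If $f<g$, then $e_{f,g}$ is a sum of points of positive action, and $\mu^2(\cdot,e_{f,g})$ induces $\kappa_{f,g}$.

\smallskip
Since $FC^\bullet(\Gamma_f,\Gamma_g)$ vanishes in negative degrees, the cocycle $e_{f,g}$ is unique, and we get identities of cochains
\begin{equation}\label{eq:strict}
\mu^2(e_{g,h},e_{f,g})=e_{f,h},\qquad \mu^d(e,\dots,e)=0\quad(d\neq2).
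\end{equation}

The only curves we shall count are constant. Note that a constant strip or triangle of index zero, with boundary conditions that do not move near it, is regular. Indeed, an element of the kernel of the linearized operator is a holomorphic map to a symplectic vector space with boundary on linear Lagrangians. It has zero energy by Stokes' formula, so it vanishes.

\begin{lem}\label{lem:strip}
Let $f\leq g$ be admissible. Suppose that all the points of $\Gamma_f\cap L$ and $\Gamma_g\cap L$ with action in $I$ have the same action, so that they form bases of $H_L(f;I)$ and $H_L(g;I)$. Then $\kappa_{f,g}$ has no matrix coefficient between distinct points of $L$, and $\kappa_{f,g}(x)=\pm x$ if $f=g$ near $\pi(x)$.
\end{lem}

\begin{proof}
Let the perturbation tend to zero. By \eqref{eq:energy} the strips being counted have energy tending to zero, so by Gromov compactness they converge to constants. This gives the first claim. If $f=g$ near $\pi(x)$, the constant strip at $x$ is regular of index zero, and exactly one nearby solution survives the perturbation.
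\end{proof}

\begin{lem}\label{lem:triangle}
Let $L_0\pitchfork L_1$ and let $x\in L_0\cap L_1$ have action $0$. For every small $\eps>0$ there is a function $g$, with $\Gamma_g,L_0,L_1$ in general position, such that:
\begin{enumerate}
\item[(a)] for $i=0,1$, exactly one point of $\Gamma_g\cap L_i$ has action in $[-2\eps,0[$, and its action lies in $W=[-\eps,0[$;
\item[(b)] for $y\in L_0\cap L_1$ of action $0$, the map $\mu^2(y,\cdot):H_{L_0}(g;W)\to H_{L_1}(g;W)$ is nonzero if and only if $y=x$.
\end{enumerate}
\end{lem}

\begin{proof}
Push the graded plane $T_xL_0$ slightly off itself, to a plane $\ell$ such that the pair $(\ell,T_xL_0)$ has degree $0$. By continuity, $(\ell,T_xL_1)$ has the same degree as $(T_xL_0,T_xL_1)$. Hence a constant triangle with boundary planes $\ell,T_xL_0,T_xL_1$ has index zero. This condition is open, so we may take $\ell$ transverse to the fibre. Choose $f$, admissible for both branes, such that $\Gamma_f$ is tangent to $\ell$ at $x$, and $x$ is the only point of action $0$ in each $\Gamma_f\cap L_i$.

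Let $g$ be generic and $C^\infty$-close to $f+\eps/2$. Then (a) holds for small $\eps$, with points $x_i\in\Gamma_g\cap L_i$ near $x$. By (F1) we may compute the product in (b) with almost complex structures that converge as $g\to f+\eps/2$, keeping that of the pair $(L_0,L_1)$ fixed. Triangles with corners $x_0,y,x_1$ then have area tending to zero, so they converge to the constant triangle at $x$. For $g$ close enough there are none if $y\neq x$. If $y=x$ there is exactly one, because the constant triangle is regular.
\end{proof}

\section{The Floer presheaf and its descent}\label{sec:presheaf}

Put $U_f=\{t<f(q)\}\subset X$. Let $\cO$ be the family of open subsets of $X$ which are stable under downward translation and contain $U_{-A}$ for some constant $A$. Together with $\emptyset$, it is a topology on $X$. For $U\in\cO$ write $f\prec U$ if the graph of $f$ lies in $U$. The smooth functions $f\prec U$ form a directed set, and their $U_f$ exhaust $U$.

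Fix a finite set $S$ of branes in general position, and $L\in S$. A \emph{chain} in $U$ is a sequence of smooth functions $f_0<\dots<f_r\prec U$ whose graphs $\Gamma_{f_j}$, together with $S$, are in general position. In this section and the next, windows are bounded above.

\begin{defn}
An element $\phi$ of degree $m$ of $\cP^I_L(U)$ assigns to each chain in $U$ an element $\phi(f_0,\dots,f_r)\in FC^{m-r}(\Gamma_{f_0},L;I)$. Its differential is
\begin{multline*}
(d\phi)(f_0,\dots,f_r)=\sum_{j=0}^r\pm\mu^{j+1}\big(\phi(f_j,\dots,f_r),e_{f_{j-1},f_j},\dots,e_{f_0,f_1}\big)\\
+\sum_{j=1}^r\pm\phi(f_0,\dots,\widehat{f_j},\dots,f_r).
\end{multline*}
We also set $\cP^I_L(\emptyset)=0$.
\end{defn}

By \eqref{eq:strict}, the $e_{f,g}$ along a chain span a directed category with no higher operations. The formula above is the differential on $A_\infty$ pre-homomorphisms from the constant module $k$ to the module $f\mapsto FC^\bullet(\Gamma_f,L;I)$ over that category, and we take the signs of \cite[(1j)]{Sei}. It only involves subchains, so $d^2=0$.

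Forgetting chains makes $\cP^I_L$ a presheaf of complexes, with the following immediate properties.
\begin{itemize}
\item[(P1)] Restrictions are surjective, and $\cP^I_L(\bigcup U_i)=\varprojlim\cP^I_L(U_i)$ for increasing sequences $U_i$, since graphs are compact.
\item[(P2)] For $a<b<c$ the sequence $0\to\cP_L^{[b,c[}\to\cP_L^{[a,c[}\to\cP_L^{[a,b[}\to0$ is exact.
\item[(P3)] Subtracting $a$ from all functions identifies $\cP^{I-a}_L(U)$ with $\cP^I_L(U-a)$.
\end{itemize}
Since $L$ is compact and graphs are transverse to the fibres, the degrees of the points of $\Gamma_f\cap L$ are bounded independently of $f$. In particular $\cP^I_L$ is bounded below.

\begin{prop}\label{prop:limit}
Evaluation on chains with one element gives
\[H^*\cP^I_L(U)\simeq\varprojlim_{f\prec U}H_L(f;I),\]
the limit being over admissible functions and continuation maps. In particular $H^*\cP^I_L(U_f)=H_L(f;I)$ for admissible $f$, and restrictions between such sets are the maps $\kappa$.
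\end{prop}

\begin{proof}
For a finite set $K$ of chains in $U$, closed under taking subchains, the same formula defines a finite-dimensional complex $\cP(K)$. Directed inverse limits of finite-dimensional spaces are exact, so $H^*\cP^I_L(U)=\varprojlim H^*\cP(K)$.

Let $g\prec U$ be generic and above all the functions occurring in $K$. Form the cone $K*g$, consisting of $(g)$ and the chains $\sigma$ and $(\sigma,g)$ for $\sigma\in K$. Evaluation at $(g)$ is a surjective chain map $\cP(K*g)\to FC^\bullet(\Gamma_g,L;I)$. Filter its kernel by the length of $\sigma$. In the associated graded complex, each pair $\sigma,(\sigma,g)$ contributes the cone of an identity map. The kernel is thus acyclic, and $H^*\cP(K*g)=H_L(g;I)$.

Cones are cofinal among the $K$, and their apexes are cofinal among the $f\prec U$. If $K*g\subset K'*g'$ and $g\neq g'$, the cocycle equation on the chain $(g,g')$ shows that the transition map is $\mu^2(\cdot,e_{g,g'})=\kappa_{g,g'}$. This proves the formula. For $U=U_f$, use the cofinal family $f-\eps$ and (F2).
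\end{proof}

Consequently, enlarging $S$, which forgets some chains, induces a quasi-isomorphism of presheaves. We use this to suppress $S$ from the notation.

\begin{prop}[Mayer--Vietoris]\label{prop:MV}
For $U,V\in\cO$, the total complex of
\[\cP^I_L(U\cup V)\longrightarrow\cP^I_L(U)\oplus\cP^I_L(V)\longrightarrow\cP^I_L(U\cap V)\]
is acyclic.
\end{prop}

\begin{proof}
Call a pair $(f,g)$ of admissible functions \emph{separated} if each point of $N$ has a neighbourhood on which $f\leq g$ or one on which $g\leq f$. Then $\min(f,g)$ and $\max(f,g)$ locally coincide with $f$ or $g$, so they are smooth and admissible.

Suppose first that $U=U_f$ and $V=U_g$ for a separated pair. Below these functions all actions are bounded below, so we may take $I$ bounded. By (P2) we may then assume that $I$ contains at most one of the finitely many actions occurring for $f$ or $g$. It suffices to prove the exactness of
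\[0\to H_L(\max(f,g);I)\to H_L(f;I)\oplus H_L(g;I)\to H_L(\min(f,g);I)\to0.\]
By Lemma~\ref{lem:strip} this sequence is a direct sum over points $x\in L$. If, say, $f\leq g$ near $\pi(x)$, the same lemma shows that $\kappa_{g,\max(f,g)}$ and $\kappa_{\min(f,g),f}$ are isomorphisms on the summands indexed by $x$. A commutative square with two parallel isomorphisms gives a short exact sequence, as required.

In general, let $f_0\prec U$ and $g_0\prec V$, and let $\eta>0$ be small. Choose a smooth $\chi:\R\to\R$ vanishing near $0$, with $s\chi(s)\geq0$ and $|\chi(s)-s|\leq\eta$. For a generic function $u$ with $\eta<u<2\eta$, the pair
\[f=f_0+u,\qquad g=f_0+\chi(g_0-f_0)+u\]
is separated, and $f_0<f\prec U$, $g_0<g\prec V$. So an increasing sequence of separated pairs exhausts $(U,V)$. By (P1), our total complex is the limit of a tower of acyclic complexes with surjective maps, hence is acyclic.
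\end{proof}

\section{The sheaf $\F_L$ and its singular support}\label{sec:sheaf}

Let $Y$ be the set $X$ with the topology $\cO\cup\{\emptyset\}$, and $\rho:X\to Y$ the identity map. Let $G$ be the sheafification of $\cP^I_L$ on $Y$. We define
\[\F^I_L=\rho^{-1}G,\qquad \F_L=\F_L^{]-\infty,0[}.\]
By Proposition~\ref{prop:limit}, $\F^I_L$ has bounded cohomology and vanishes on $U_{-A}$ for $A$ large.

\begin{prop}\label{prop:sections}
We have $SS(\F^I_L)\subset\{\tau\geq0\}$, and $H^*(U,\F^I_L)=H^*\cP^I_L(U)$ for all $U\in\cO$.
\end{prop}

\begin{proof}
The complex $G$ is supported in $\{t\geq-A\}$. On this set, $Y$ induces the $\gamma$-topology of the downward vertical half-line. So \cite[Propositions 3.5.3 and 5.2.3]{KS}, applied in charts of $N$, give $SS(\rho^{-1}G)\subset\{\tau\geq0\}$ and $G\simeq R\rho_*\rho^{-1}G$.

It remains to compare $\cP^I_L$ with an injective resolution $\mathcal J$ of $G$. We use the argument of Brown and Gersten \cite{BG}. The cone $\mathcal Z$ of $\cP^I_L\to\mathcal J$ is a presheaf of complexes on $Y$, bounded below and with acyclic stalks. It satisfies (P1) and Mayer--Vietoris, because $\mathcal J$ is flabby. Suppose $m$ is the least degree in which some $H^m\mathcal Z(U)$ is nonzero. A class in this group vanishes on the members of a countable open cover of $U$. As $H^{m-1}\mathcal Z=0$, it vanishes on their finite unions by Mayer--Vietoris, and then on $U$ by the Milnor sequence. This is a contradiction.
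\end{proof}

Thus $H^*(U_f,\F_L)=FH^*(\Gamma_f,L;]-\infty,0[)$ for admissible $f$. Note that $\Gamma_f\cap L$ has a point of action $0$ exactly when the jet $j^1f$ meets $\Lambda_L$.

\begin{lem}\label{lem:nonchar}
If $j^1f$ misses $\Lambda_L$, then $f$ has a $C^1$-neighbourhood $\mathcal N$, independent of $k$, such that $H^*(U_h,\F_L)\to H^*(U_g,\F_L)$ is bijective for all $g\leq h$ in $\mathcal N$.
\end{lem}

\begin{proof}
By compactness there are $\delta>0$ and an open $\mathcal N$, of $C^0$-diameter less than $\delta$, such that no point of $\Gamma_g\cap L$ has action in $[-\delta,\delta]$ for $g\in\mathcal N$. If $g,h$ are admissible, consider the three continuation maps attached to $h-\delta\leq g\leq h\leq g+\delta$. By (F2), both composites of two consecutive ones are bijective, so the middle one is bijective. The general case follows by passing to the limit in Proposition~\ref{prop:limit}.
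\end{proof}

\begin{thm}\label{thm:SS}
We have $\dSS(\F_L)=\widehat L$, and $\F_L$ is simple.
\end{thm}

\begin{proof}
A test function $\psi$ with $\partial_t\psi>0$ locally defines the same closed set as some $t-f(q)$. Put $M_f=R\Gamma_{\{t\geq f\}}\F_L$ and $z=(q,f(q))$. The sets $\{f\leq t<f+\chi\}$, for $\chi\geq0$ with $\chi(q)>0$, form a basis of neighbourhoods of $z$ in $\{t\geq f\}$, and $C^1$-small $\chi$ suffice. Therefore
\[H^*(M_f)_z=\varinjlim_\chi H^*(U_{f+\chi},U_f;\F_L).\]
Suppose $j^1f(q)\notin\Lambda_L$. By transversality we can change $f$ away from $q$ so that $j^1f$ misses $\Lambda_L$ everywhere. Lemma~\ref{lem:nonchar} then gives $(M_f)_z=0$. Hence $SS(\F_L)\cap\{\tau>0\}\subset\widehat L$.

For $R$ large, the part of $SS(\F_L)$ in the open set $\{|\xi|>R|\tau|\}$ thus lies in $\{\tau=0\}$. By involutivity \cite[Proposition 6.5.2, Theorem 6.5.4]{KS} it is invariant under the Hamiltonian flow of $\tau$, which is translation in $t$. It is empty, since $\F_L$ vanishes near $-\infty$. So $\dSS(\F_L)\subset\widehat L$.

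Finally, given a point of $\Lambda_L$, choose an admissible $f$ whose jet meets $\Lambda_L$ only at that point, lying over $z\in X$. On the graph of $f$, all the stalks of $M_f$ vanish except at $z$. Hence
\[H^*(M_f)_z=\varinjlim_{\eps\to0}H^*(U_{f+\eps},U_f;\F_L).\]
By (F2), the right side is isomorphic to $H_L(f;[0,\eps[)$ for small $\eps$, which is one-dimensional.
\end{proof}

\section{Uniqueness and behaviour at infinity}\label{sec:infty}

This section uses only sheaf theory. Let $\cD_L$ be the category of $F\in D^b(X)$ which vanish near $-\infty$ and satisfy $\dSS(F)\subset\widehat L$. Such an $F$ is locally constant near $+\infty$, and we denote by $F_+\in D^b(N)$ its restriction to $N\times\{t\}$ for $t\gg0$. The next proposition and its corollary are due to Guillermou \cite{Gu2} and Ike \cite{Ike}.

\begin{prop}\label{prop:hom}
Let $F\in\cD_{L_0}$ and $G\in\cD_{L_1}$. Assume that the set $\Sigma$ of actions of points of $L_0\cap L_1$ is finite.
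\begin{enumerate}
\item[(a)] If $[a,b[$ misses $\Sigma$, then $\Ext^*(k_{[a,b[}\cst F,G)=0$.
\item[(b)] For $a\ll0$, restriction is an isomorphism $\Ext^*(T_aF,G)\simeq\Ext^*(F_+,G_+)$.
\item[(c)] If $]0,b[$ misses $\Sigma$, then $\Ext^*(k_{[0,b[}\cst F,G)\simeq H^*(\dot T^*X,\mu hom(F,G))$, compatibly with the natural maps from $\Ext^*(F,G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal K=\rhom(p_0^{-1}F,p_1^!G)$ on $X\times X$, and define $j:X\times\R\to X\times X$ by $j(q,t,a)=((q,t-a),(q,t))$. Nonzero covectors in $SS(F)$ and $SS(G)$ have $\tau>0$, so $j$ is non-characteristic for $\mathcal K$. By \cite[Propositions 5.4.2 and 5.4.13]{KS}, the covectors in the singular support of $\cH=j^!\mathcal K$ have the form
\begin{equation}\label{eq:SSH}
(\xi_1-\xi_0)\,dq+(\tau_1-\tau_0)\,dt+\tau_0\,da,
\end{equation}
with $(q,t-a;\xi_0,\tau_0)\in SS(F)$ and $(q,t;\xi_1,\tau_1)\in SS(G)$.

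Let $K\in D^b(\R)$ be the direct image of $\cH$ under $(q,t,a)\mapsto a$. By adjunction, $R\Gamma_I(\R,K)=R\Hom(k_I\cst F,G)$ for every interval $I$. Locally in $a$, the complex $\cH$ is zero for $t\ll0$ and locally constant for $t\gg0$. We may therefore truncate it to $\{t\leq C\}$ without changing $K$, and treat the projection as proper. By \eqref{eq:SSH} and \cite[Proposition 5.4.4]{KS}, $\dSS(K)$ consists of positive multiples of $da$ at points of $\Sigma$. In particular $K$ is locally constant off $\Sigma$, which gives (a).

For $a\ll0$, the complex $T_aF$ agrees with the pull-back of $F_+$ near the support of $G$. The direct image of $G$ on $N$ is $G_+$, because $SS(G)\subset\{\tau\geq0\}$. This gives (b).

For (c), let $\delta$ be the diagonal embedding of $X$ and $\dot\pi:\dot T^*X\to X$ the projection. Sato's triangle \cite[\S\S4.3--4.4]{KS} reads
\[\delta^{-1}\mathcal K\otimes\omega_\delta\longrightarrow\delta^!\mathcal K=\rhom(F,G)\longrightarrow R\dot\pi_*\mu hom(F,G)\xrightarrow{+1}.\]
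We have $\delta=j\circ i$, where $i$ is the inclusion of $\{a=0\}$. As $j$ is non-characteristic, the first arrow is $i^{-1}\cH[-1]\to i^!\cH$. By base change, it induces $K_0[-1]\to R\Gamma_{\{0\}}(\R,K)$ on global sections. The cone of this map is $(R\Gamma_{[0,\infty[}K)_0\oplus(R\Gamma_{]-\infty,0]}K)_0$. The second summand vanishes since $-da\notin SS(K)$, and the first is $R\Gamma_{[0,b[}(\R,K)$ by (a).
\end{proof}

\begin{cor}\label{cor:rigid}
For $F,G\in\cD_L$ and $a\leq0$, restriction gives $\Ext^*(T_aF,G)\simeq\Ext^*(F_+,G_+)$. In particular $F\mapsto F_+$ is fully faithful on $\cD_L$, and part (4) of Theorem~\ref{thm:main} holds.
\end{cor}

\begin{proof}
Since $L$ is embedded, $\Sigma=\{0\}$. Apply (a) and (b).
\end{proof}

\begin{prop}\label{prop:rank}
If $F\in\cD_L$ is simple, then $F_+$ is a shift of a local system of rank one.
\end{prop}

\begin{proof}
The locally constant algebra $\mathcal A=\rhom(F_+,F_+)$ acts on $F_+$. Pull $\mathcal A$ back to $X$. Then $\mathcal A\otimes F$ and $\mathcal A\otimes\mathcal A\otimes F$ belong to $\cD_L$. By Corollary~\ref{cor:rigid}, the action lifts to a morphism $\mathcal A\otimes F\to F$, which is still associative and unital.

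Take a microstalk of $F$ at a point $(q,t)$, and a small ball $B$ around $q$. Put $V=H^*(F_+)_q$. The algebra $H^*(B,\mathcal A)=\End(V)$ acts on $F|_{B\times\R}$, hence on the microstalk, which is a line. We obtain a unital ring homomorphism $\End(V)\to k$. This exists only when $\dim V=1$.
\end{proof}

We shall also need two standard local computations \cite[\S7.5]{KS}. For simple $F\in\cD_{L_0}$ and $G\in\cD_{L_1}$:
\begin{itemize}
\item[(M1)] $\mu hom(F,F)\simeq k_{\widehat L_0}$ on $\dot T^*X$.
\item[(M2)] If $L_0\pitchfork L_1$, then $H^*(\dot T^*X,\mu hom(F,G))$ has dimension equal to the number of points of $L_0\cap L_1$ of action $0$.
\end{itemize}
Indeed, $\mu hom(F,G)$ is conic and supported on $\widehat L_0\cap\widehat L_1$, which in (M2) has one ray for each such point. After a quantized contact transformation, $F$ is microlocally a shift of $k_{\{\psi\geq0\}}$ \cite[Proposition 6.6.1, Theorems 7.2.1 and 7.5.11]{KS}. This gives (M1). In (M2), it shows that the stalk on each ray is a microstalk of $G$, hence a line.

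\section{Comparing Floer cohomology and sheaf cohomology}\label{sec:compare}

\begin{lem}\label{lem:window}
For $a\in\R$ and $a<b\leq+\infty$ we have $\F_L^{[-b,-a[}\simeq k_{[a,b[}\cst\F_L$.
\end{lem}

\begin{proof}
By (P3), $\F_L^{]-\infty,-a[}=T_a\F_L$, which is the case $b=+\infty$. For finite $b$, (P2) shows that $\F_L^{[-b,-a[}$ is the fibre of the projection $T_a\F_L\to T_b\F_L$. We must check that this projection is $\theta_{a,b}$.

By (F2) and Proposition~\ref{prop:limit}, it acts on the cohomology of $U\in\cO$ as restriction from $U-a$ to $U-b$. Taking $U=U_{-A}\cup(B\times\R)$, with $B$ a ball and $A$ large, we see that it induces the identity of $H^*(B,(\F_L)_+)$. As $(\F_L)_+$ lies in a single degree, the projection is the identity at $+\infty$. So is $\theta_{a,b}$, and the two agree by Corollary~\ref{cor:rigid}.
\end{proof}

Let $L_0\pitchfork L_1$ and take $S=\{L_0,L_1\}$. For $y\in FC^\bullet(L_0,L_1)$ put
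\[(\Phi(y)\phi)(f_0,\dots,f_r)=\sum_{j=0}^r\pm\mu^{j+2}\big(y,\phi(f_j,\dots,f_r),e_{f_{j-1},f_j},\dots,e_{f_0,f_1}\big).\]
This is composition with the image of $y$ under the Yoneda functor \cite[(1l)]{Sei}, so $\Phi$ is a chain map. Moreover $\Phi(y)$ commutes with restrictions and with (P3), and it raises the action by at least the action of $y$. We thus have chain maps
\[FC^\bullet(L_0,L_1;[a,b[)\longrightarrow\Hom^\bullet\big(\cP_{L_0}^{[-b,-a[},\cP_{L_1}^{]-\infty,0[}\big).\]
Sheafify, and replace $\F_{L_1}$ by an injective resolution. We get maps
\begin{equation}\label{eq:Phi}
\Phi:FH^*(L_0,L_1;[a,b[)\longrightarrow\Ext^*\big(\F_{L_0}^{[-b,-a[},\F_{L_1}\big),
\end{equation}
which commute with the long exact sequences obtained by cutting a window in two. By Lemma~\ref{lem:window} and \eqref{eq:adj}, the target is the right side of Theorem~\ref{thm:main}(3).

\begin{thm}\label{thm:compare}
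The map \eqref{eq:Phi} is bijective for all transverse branes, normalized or not.
\end{thm}

\begin{proof}
If the window contains no action, both sides vanish, by Proposition~\ref{prop:hom}(a). By the five lemma it is enough to treat $[c,c+\eps[$, with $c$ an action and $\eps$ small. Adding $c$ to $f_{L_0}$, we may assume $c=0$. The source then has as a basis the points of action $0$. By Proposition~\ref{prop:hom}(c) and (M2), the target has the same dimension. So we only need injectivity.

Let $y$ be a homogeneous combination of these points, in which $x$ has a nonzero coefficient. Take $g$ and $W=[-\eps,0[$ from Lemma~\ref{lem:triangle}, with $\eps$ small enough for all the finitely many $x$. The morphism $\Phi(y)$ factors, up to a shift of degree, as
\[\F_{L_0}^W\xrightarrow{\ u\ }\F_{L_1}^W\xrightarrow{\ v\ }\F_{L_1},\]
where $u$ is given by the formula for $\Phi(y)$ and $v$ is the inclusion. Apply the functor $m=H^*(U_g,U_{g-\eps};\cdot)$, which we compute by Propositions~\ref{prop:limit} and~\ref{prop:sections}.

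No point of $\Gamma_g\cap L_i$ has action in $[-2\eps,-\eps[$. This has two consequences. First, $m$ vanishes on the cone $\F_{L_1}^{]-\infty,-\eps[}$ of $v$, so $m(v)$ is bijective. Second, $H^*(U_{g-\eps},\F^W_{L_i})=0$, so $m(\F_{L_i}^W)=H_{L_i}(g;W)$. On chains with one element, $\Phi(y)$ is $\pm\mu^2(y,\cdot)$. Hence $m(u)\neq0$ by Lemma~\ref{lem:triangle}(b), and $\Phi(y)\neq0$.
\end{proof}

\section{The pant product}\label{sec:product}

Let $S=\{L_0,L_1,L_2\}$ be in general position. Take cocycles $y_1\in FC^\bullet(L_0,L_1;[\lambda,\infty[)$ and $y_2\in FC^\bullet(L_1,L_2;[\mu,\infty[)$, and consider
\[\cP_{L_0}^{]-\infty,-\lambda-\mu[}\xrightarrow{\Phi(y_1)}\cP_{L_1}^{]-\infty,-\mu[}\xrightarrow{\Phi(y_2)}\cP_{L_2}^{]-\infty,0[}.\]
The Yoneda functor is an $A_\infty$ functor to a dg category. So this composite is homotopic to the image under $\Phi$ of the pant product $y_2\cdot y_1$. The homotopy is given by the formula for $\Phi$ with $\mu^{j+3}(y_2,y_1,\dots)$ in place of $\mu^{j+2}(y,\dots)$, and it respects the filtrations. Since $\Phi$ commutes with (P3), we obtain
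\[\Phi(y_2\cdot y_1)=\Phi(y_2)\circ T_\mu\Phi(y_1)\in\Ext^*(T_{\lambda+\mu}\F_{L_0},\F_{L_2}).\]
Under \eqref{eq:adj} and $k_{[\mu,\infty[}\cst k_{[\lambda,\infty[}=k_{[\lambda+\mu,\infty[}$, the right side is by definition the product induced by composition of internal Homs. This proves the statement about products in Theorem~\ref{thm:main}(5).

The remaining assertion of (5) only rewrites the internal Hom, and is not used elsewhere.

\begin{lem}
For $F=\F_{L_0}$ and $G=\F_{L_1}$, the canonical morphism $\check F\cst G\to\rhom^\cst(F,G)$ is an isomorphism.
\end{lem}

\begin{proof}
Up to a locally constant complex, $\rhom^\cst(F,G)$ is the direct image of $\cH$ under $(q,t,a)\mapsto(q,a)$, and it vanishes near $-\infty$. The same applies to $\check F$. By \eqref{eq:SSH} and the analogous estimate for $\cst$, the cone $Z$ of our morphism vanishes near $-\infty$ and has $SS(Z)\subset\{|\xi|\leq R\tau\}$ for some $R$.

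Over a dense open set $V\subset N$, the front of $L_0$ is locally a finite union of disjoint graphs $\{t=g_i\}$. There $F$ is locally an iterated cone of shifts of the $\cst$-invertible objects $k_{\{t\geq g_i\}}$. So $Z$ vanishes over $V$.

Let $f$ satisfy $|df|>R$ except over $V$ and where $f\ll0$. The microlocal Morse lemma \cite[Corollary 5.4.19]{KS}, applied to $t-f(q)$, gives $H^*(U_f,Z)=0$. Taking narrow steep bumps with their top over $V$, we see that such $U_f$ are cofinal among the neighbourhoods in $\cO$ of any point. Since $SS(Z)\subset\{\tau\geq0\}$, these neighbourhoods compute the stalks of $Z$. Thus $Z=0$.
\end{proof}

\section{Gradings and signs}\label{sec:signs}

Call a brane \emph{normalized} if the sheaf of Section~\ref{sec:sheaf} satisfies $(\F_L)_+\simeq k_N$. For normalized branes we have now proved every part of Theorem~\ref{thm:main}. It remains to show that each $(L,f_L)$ can be normalized.

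By Proposition~\ref{prop:rank}, $(\F_L)_+$ is a shift of a rank one local system $E$. Changing the grading shifts $\F_L$, so exactly one grading puts $E$ in degree $0$. If $k=\Z/2$, then $E$ is trivial and the proof is finished. From now on $k$ is arbitrary and $L$ is spin. We first justify the assumption made on $N$.

\begin{lem}\label{lem:spin}
The map $\pi^*:H^*(N;\Z/2)\to H^*(L;\Z/2)$ is bijective, and $N$ is spin.
\end{lem}

\begin{proof}
Let $F=\F_L$, with coefficients $\Z/2$, for which no assumption on $N$ was needed. The identity of $F$ and (M1) give maps
\[H^*(N)\longrightarrow\Ext^*(F,F)\longrightarrow H^*(\dot T^*X,\mu hom(F,F))=H^*(L),\]
whose composite is $\pi^*$. The first is bijective by Corollary~\ref{cor:rigid}, and the second by Proposition~\ref{prop:hom}(c) with $b=+\infty$. By Wu's formula \cite[Theorem 11.14]{MS}, the Stiefel--Whitney classes of a closed manifold are determined by its cohomology ring and Steenrod squares. So $\pi^*w_i(N)=w_i(L)=0$ for $i=1,2$, and $N$ is spin.
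\end{proof}

Fix a spin structure on $N$. The preceding sections now apply over every field.

\begin{lem}\label{lem:pm}
The monodromy of $E$ takes values in $\{\pm1\}$.
\end{lem}

\begin{proof}
Take $A>1+\max|f_L|$ and $R>\max_L|p|$. For a coordinate ball $B\subset N$ put $U_B=U_{-A}\cup(B\times]-\infty,A[)$, so that $H^*(U_B,\F_L)=H^*(B,E)$. Call an admissible $f\prec U_B$ \emph{good} if the restriction $H^*(U_B,\F_L)\to H_L(f;]-\infty,0[)$ is bijective over every field.

We can exhaust $U_B$ by an increasing path of smoothed step functions $f_s\prec U_B$, with $|df_s|>R$ wherever $|f_s|\leq A-1$. Their jets miss $\Lambda_L$. By Lemma~\ref{lem:nonchar}, admissible $C^1$-small perturbations of the $f_s$ are good. So good functions are cofinal.

For good $f$, the finite free complex $FC^\bullet(\Gamma_f,L;]-\infty,0[)$ over $\Z$ has one-dimensional cohomology over every field. Its integral cohomology is therefore $\Z$, and this determines a generator of $H^0(B,E)$ up to sign. Continuation maps between good functions, for equal or nested balls, are defined over $\Z$ and bijective over every field. They are thus $\pm1$, and the generators agree under restriction up to sign.
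\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
In characteristic $2$, Lemma~\ref{lem:pm} shows that $E$ is trivial. Otherwise it defines a map $s\mapsto E_s$ from the spin structures on $L$ to $H^1(N;\Z/2)$. By Lemma~\ref{lem:spin} these two finite sets have the same cardinality. It suffices to prove that the map is injective, for then exactly one $s$ has $E_s$ trivial.

Suppose $E_s\simeq E_{s'}$ with $s\neq s'$. By Corollary~\ref{cor:rigid}, the sheaves of $(L,s)$ and $(L,s')$ agree up to shift. Let $L'$ be a transverse Hamiltonian perturbation of $(L,s)$. By Theorem~\ref{thm:compare}, the groups $FH^*((L,s),L')$ and $FH^*((L,s'),L')$ agree up to shift. By Floer's computation \cite[\S12]{Sei}, the first is $H^*(L;k)$, which is nonzero in degrees $0$ and $n$. The second is the cohomology of $L$ with coefficients in the nontrivial sign local system $s-s'$, which lies in degrees $1,\dots,n$. This is a contradiction.
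\end{proof}

\end{document}
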